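\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{ese}[Def]{Examples}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\bo}{\mathbf}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\DeclareMathOperator{\Emb}{Emb}
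\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title{Accessibility vs.\ conical accessibility up to Cauchy completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An enriched category can be accessible in two senses. For some $\alpha$, it may be freely generated by a small one (a) under $\alpha$-flat colimits, or (b) under conical $\alpha$-filtered colimits. Condition (a) implies (b) together with Cauchy completeness, and the converse is known for several bases of enrichment. In this paper we:
\begin{enumerate}
\item show that the converse is false in general, and that over a Grothendieck topos it holds if and only if every epimorphism onto $1$ has sections over a cover by complemented subterminal objects;
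\item prove the converse for chain complexes, and for representations of any affine group scheme over a field;
\item characterize, by a nilpotence condition, the tensor categories over which $\alpha$-flat colimits are generated by $\alpha$-filtered and absolute colimits for large $\alpha$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ordinary accessible categories can be defined using either filtered colimits or flat functors, and much of their theory depends on moving between the two descriptions \cite{AR94}. After enrichment in a locally presentable symmetric monoidal closed category $\V$, the two descriptions give different notions.

\begin{Def}[\cite{BQR98,LT22}]
A $\V$-category is {\em $\alpha$-accessible} if it is the free cocompletion of a small $\V$-category under $\alpha$-flat colimits. It is {\em conically $\alpha$-accessible} if the same holds with conical $\alpha$-filtered colimits. We omit $\alpha$ to mean ``for some $\alpha$''.
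\end{Def}

Accessible $\V$-categories are exactly the categories of models of enriched sketches \cite{BQR98}, while conical accessibility is the property that one can usually check. Every accessible $\V$-category is conically accessible and Cauchy complete \cite{BQR98,LT23}. The basic comparison problem is therefore whether the following statement holds.
\begin{itemize}
\item[$(*)$] Every Cauchy complete and conically accessible $\V$-category is accessible.
\end{itemize}

Lack and Tendas \cite{LT22}, starting from a question of Kelly, proved $(*)$ for two classes of bases. The first contains $\bo{Cat}$ and $\bo{SSet}$, and the second contains $\bo{Ab}$ and graded modules. They point out that general Grothendieck toposes are not covered. For chain complexes they introduce protofiltered colimits, and leave open whether filtered and absolute colimits would be enough. Over $G$-sets they find a Cauchy complete, conically finitely accessible category which is not finitely accessible. That example does not contradict $(*)$: it is small, and Tendas showed that every small Cauchy complete $\V$-category is accessible \cite{Ten22}. To our knowledge, no base was known for which $(*)$ fails.

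{\em We show that $(*)$ can fail, determine exactly the Grothendieck toposes for which it holds, and prove it for the main linear bases left open in \cite{LT22}.}

The positive results share one strategy. Given a flat weight $M$, we find presheaves $N$ such that
\begin{enumerate}
\item[(I)] each $N$ is a filtered colimit of Cauchy weights;
\item[(II)] $M$ is locally a retract of the $N$'s, and is therefore an absolute colimit of them.
\end{enumerate}
The negative results use a chain whose transition maps are defined only after passing to a cover $E\to I$ of the unit. To refute $(*)$ we must place arbitrarily long chains of this kind inside a single conically accessible $\V$-category. We do this with linear orders that have a greatest element.

In Section~\ref{topos} we prove that over a Grothendieck topos, $(*)$ holds {\em if and only if every epimorphism $E\to1$ has sections over a family of complemented subterminal objects covering $1$} (Theorem~\ref{main}). Thus $(*)$ fails for $G$-sets and for directed graphs. For sheaves on a $T_1$ space it holds exactly when the space is zero-dimensional. If the topos is connected, the sufficient condition of \cite{LT22} turns out to be necessary even for $(*)$.

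In Section~\ref{projective} we treat bases generated by dualizable projective objects. These include $\bo{DGAb}$ and all the bases of \cite[Section~6]{LT22}. Over them, flat colimits are generated by filtered and absolute ones, so $(*)$ holds and protofiltered colimits can be dispensed with (Theorem~\ref{dg}). We also answer a question from \cite[Section~2]{LT22}: an $\alpha$-accessible $\V$-category need not be conically $\alpha$-accessible (Example~\ref{index}).

In Section~\ref{abelian} we consider abelian bases generated by dualizable objects, such as ind-completions of tensor categories. For a tensor category and large $\alpha$, the $\alpha$-flat colimits are generated by $\alpha$-filtered and absolute ones {\em if and only if every extension of the unit is tensor-nilpotent on some non-zero object} (Theorem~\ref{tensor}). The condition holds for representations of every affine group scheme over a field, and it fails for a category built from Deligne's $\Rep(GL_t)$. We do not obtain one criterion covering all bases, and in the abelian case we do not know whether $(*)$ alone implies nilpotence.

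Several tools are borrowed. Nuclear maps and the interleaving argument of Lemma~\ref{nuclear} come from Clausen and Scholze \cite{CS22}. The link between Cauchy completeness and gluing goes back to \cite{Wal81,BC82}. The chains of Definition~\ref{chain} generalize the $G$-set example of \cite{LT22}. Tensor-nilpotence on an object is a familiar condition in tensor triangular geometry \cite{Bal10}.

\section{Background notions}

Throughout, $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\lambda$-presentable as a closed category \cite{Kel82b}. The cardinals $\alpha,\beta,\gamma$ are regular and at least $\lambda$. Our terminology is that of \cite{Kel82a,LT22}. Formulas written with elements abbreviate commutative diagrams in $\V$.

For a small $\V$-category $\C$ we put $\P\C=[\C^{op},\V]$. We write $Y$ for the Yoneda embedding, $[P,M]$ for the hom-objects of $\P\C$, and $W\otimes M$ for copowers. The $\alpha$-presentable presheaves form the closure of the representables under $\alpha$-small colimits. Every presheaf is canonically an $\alpha$-filtered colimit of them \cite{Kel82b}.

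A weight $M$ is {\em $\alpha$-flat} if $M*-$ preserves $\alpha$-small limits. The $\alpha$-flat weights are closed under $\alpha$-flat colimits. A weight is {\em Cauchy} if $M*-$ is continuous, or equivalently if $[M,-]$ is cocontinuous. The Cauchy weights are the weights for absolute colimits, and they form the closure $\Q\C$ of the representables under such colimits \cite{Str83,KS05}. They are $\alpha$-presentable and $\alpha$-flat for all $\alpha$. On the unit $\V$-category they are the dualizable objects of $\V$.

\begin{Def}
We say that $\V$ satisfies $(G_\alpha)$ if, for every small $\C$, every $\alpha$-flat weight lies in the closure of the representables in $\P\C$ under $\alpha$-filtered and absolute colimits.
\end{Def}

\begin{prop}\label{G}
If $\V$ satisfies $(G_\alpha)$, then every Cauchy complete, conically $\alpha$-accessible $\V$-category is $\alpha$-accessible. If $\V$ satisfies $(G_\alpha)$ for all sufficiently large $\alpha$, then $(*)$ holds.
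\end{prop}
\begin{proof}
Let $\A$ be Cauchy complete and conically $\alpha$-accessible, and let $H\colon\C\to\A$. Consider the weights $N$ such that $N*H$ exists and is preserved by every $\V$-functor preserving $\alpha$-filtered colimits. This class contains the representables and is closed under $\alpha$-filtered and absolute colimits, so it contains the $\alpha$-flat weights. Hence $\A$ has $\alpha$-flat colimits, and $\A(X,-)$ preserves them whenever $X$ is conically $\alpha$-presentable. This proves the first claim.

The second follows because the index of conical accessibility can be raised. If $\beta$ is sharply greater than $\alpha$, then $\beta$-small $\alpha$-filtered colimits of conically $\alpha$-presentable objects are conically $\beta$-presentable, and they generate $\A$ under $\beta$-filtered colimits, as in \cite[Theorem~2.11]{AR94}.
\end{proof}

\begin{obs}\label{rank}
If $\A$ is $\beta$-accessible and $X\in\A$, then $\A(X,-)$ preserves $\gamma$-flat colimits for some $\gamma\geq\beta$. Indeed, $X$ is a colimit of $\beta$-presentable objects with a weight that is $\gamma$-small for some $\gamma\geq\beta$. So $\A(X,-)$ is a $\gamma$-small limit of $\V$-functors preserving $\gamma$-flat colimits.
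\end{obs}

For a small full subcategory $\S$ of $\P\C$, composition gives maps
\[ \theta^\S\colon\int^{S\in\S}[S,M]\otimes[P,S]\longrightarrow[P,M]. \]
If $\S$ consists of the representables we write $\theta$. Its domain is then $M*P^*$, where $P^*=[P,Y-]$. A morphism $f\colon P\to M$ is {\em nuclear} if its name $I\to[P,M]$ is $\theta z$ for some $z\colon I\to M*P^*$.

\begin{lema}\label{nuclear}$ $
\begin{enumerate}
\item If $M$ is $\alpha$-flat and $P$ is $\alpha$-presentable, then every $P\to M$ is nuclear.
\item Let $M=\colim_{i<\alpha}P_i$, and suppose that for each $i$ some transition map $P_i\to P_j$ is nuclear. Then $M$ is $\alpha$-flat.
\end{enumerate}
\end{lema}
\begin{proof}
(1) The functors $P\mapsto M*P^*$ and $P\mapsto[P,M]$ send $\alpha$-small colimits to limits, and $\theta$ is invertible when $P$ is representable. So $\theta$ is invertible when $P$ is $\alpha$-presentable.

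(2) For $H\colon\C\to\V$ there are natural maps $P_i*H\to[P_i^*,H]$. A witness $z\colon I\to P_j*P_i^*$ induces a map $[P_i^*,H]\to P_j*H$. The composites
\[ P_i*H\to[P_i^*,H]\to P_j*H,\qquad [P_i^*,H]\to P_j*H\to[P_j^*,H] \]
are the transition maps. Therefore $M*-\cong\colim_i[P_i^*,-]$. This is an $\alpha$-filtered colimit of continuous $\V$-functors, so it preserves $\alpha$-small limits.
\end{proof}

The next lemma gives a precise meaning to (II).

\begin{lema}\label{retract}
Let $e\colon E\to I$ be a strong epimorphism, and suppose that $e\cdot\id_M\colon E\to[M,M]$ factors through $\theta^\S$. Then $M$ is an absolute colimit of objects of $\S$.
\end{lema}
\begin{proof}
Put $R=[M,M]$ and let $Z$ be the domain of $\theta^\S\colon Z\to R$. This is a map of $R$-bimodules, and dinaturality gives $x\cdot\theta^\S(y)=\theta^\S(x)\cdot y$. The strong epimorphism $e\otimes R$ factors through $\theta^\S$, so $\theta^\S$ is a strong epimorphism.

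Suppose that $x,x'\colon G\to Z$ have the same composite with $\theta^\S$. Then $x\cdot\theta^\S(y)=x'\cdot\theta^\S(y)$. Cancelling the epimorphism $G\otimes\theta^\S$ and evaluating at $\id_M$ gives $x=x'$. Thus $\theta^\S$ is invertible.

Let $J\colon\S\to\P\C$ be the inclusion. The preimage $I\to Z$ of $\id_M$ is the unit of an adjunction between the modules $[J-,M]$ and $[M,J-]$, whose counit is composition. It also provides an inverse to the canonical map $[J-,M]*J\to M$. So this colimit is $M$, and its weight is Cauchy \cite{Str83}.
\end{proof}

In particular, a weight which is both $\alpha$-flat and $\alpha$-presentable is Cauchy. We say that a dualizable object $W$ has {\em full support} if $\ev\colon W^*\otimes W\to I$ is a strong epimorphism.

\begin{cor}\label{support}
If $W$ has full support, then every presheaf $M$ is an absolute colimit of $W\otimes M$.
\end{cor}
\begin{proof}
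The canonical maps $W^*\to[W\otimes M,M]$ and $W\to[M,W\otimes M]$ compose to $\ev\cdot\id_M$.
\end{proof}

For (I) we use two elementary facts.

\begin{lema}\label{cofinal}
Fix $M\in\P\C$, and let $f\colon P\to M$ range over the maps with $\alpha$-presentable domain.
\begin{enumerate}
\item If every $f$ factors through a Cauchy weight, then $M$ is an $\alpha$-filtered colimit of Cauchy weights.
\item Let $\Sigma$ be a set of cardinality less than $\alpha$. Suppose given subsets $\Sigma(f)\subseteq\Sigma$ with $\Sigma(f)\subseteq\Sigma(fg)$ for all $g$. Then there is $f_0$ such that $\Sigma(f_0)\subseteq\Sigma(f)$ for all $f$.
\end{enumerate}
\end{lema}
\begin{proof}
The maps $f$ form an $\alpha$-filtered category. In (1), those with Cauchy domain form a final full subcategory. For (2), choose for each $\sigma\in\Sigma$ a map $f_\sigma$ with $\sigma\notin\Sigma(f_\sigma)$, if one exists. Then take $f_0$ through which all the $f_\sigma$ factor.
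\end{proof}

Finally we introduce the weights that produce our counterexamples.

\begin{Def}\label{chain}
Let $e\colon E\to I$ be the coequalizer of $e\otimes1,\,1\otimes e\colon E\otimes E\to E$. The $\V$-category $\C_\gamma(e)$ has as objects the ordinals $i<\gamma$. The hom-object from $i$ to $j$ is $E$ if $i<j$, is $I$ if $i=j$, and is $0$ if $i>j$. The composite of $a\colon i\to j$ and $c\colon j\to k$, for $i<j<k$, is $c\,e(a)$. We write $\Delta$ for the weight with constant value $I$ on which $E$ acts through $e$.
\end{Def}

\begin{prop}\label{Delta}
The weight $\Delta$ on $\C_\gamma(e)$ is $\gamma$-flat.
\end{prop}
\begin{proof}
Let $P_j$ agree with $\Delta$ at $i\leq j$ and be $0$ elsewhere, so that $\Delta=\colim P_j$. By Lemma~\ref{nuclear} it suffices to show that $P_j\to P_{j+2}$ is nuclear.

For $k>j$ there is a map $E\to[P_j,Yk]$ whose component at each $i\leq j$ is the identity of $E$. For $k=j+1$ and $k=j+2$ we have $P_{j+2}(k)=I$, so these give maps $\rho,\sigma\colon E\to P_{j+2}*P_j^*$ respectively. Dinaturality says that $e(c)\rho(a)=\sigma(c)e(a)$. Hence
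\[ e(c)e(a')\rho(a)=\sigma(c)e(a)e(a')=e(c)e(a)\rho(a'). \]
We may cancel $e(c)$, since $e\otimes E\otimes E$ is an epimorphism. So $\rho=ze$ for some $z\colon I\to P_{j+2}*P_j^*$. The map $\theta\rho$ is $e$ times the transition map, and therefore $\theta z$ is the transition map.
\end{proof}

\section{When flat equals filtered plus absolute over a topos}\label{topos}

In this section the base is a Grothendieck topos $\E$ with its cartesian structure. We argue in its internal logic, and ``over $G$'' means after pullback to $\E/G$. A {\em clopen} is a complemented subobject $U$ of $1$. We denote its complement by $\neg U$.

\begin{Def}
For $E\in\E$, let $O(E)$ be the join of all clopens $U$ which admit a map $U\to E$. We say that $\E$ {\em splits on clopens} if $O(E)=1$ whenever $E\to1$ is an epimorphism.
\end{Def}

\subsection{Sufficiency}

\begin{prop}\label{topos+}
If $\E$ splits on clopens, then it satisfies $(G_\alpha)$ for every $\alpha>|\Sub(1)|$. If $1$ is projective, then for every $\alpha$ each $\alpha$-flat weight is an $\alpha$-filtered colimit of Cauchy weights.
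\end{prop}
\begin{proof}
We may assume that $\E$ is non-trivial. Let $M\colon\C^{op}\to\E$ be $\alpha$-flat. Since $M*1\cong1$, the category $\C$ has an object $c_0$. For a clopen $U$ and a presheaf $N$ put
\[ N_U=(U\times N)+(\neg U\times Yc_0). \]
The functor $(-)_U$ preserves filtered colimits.

Let $f\colon P\to M$ have $\alpha$-presentable domain. Call $U$ {\em good} for $f$ if there is a partition $U=\sum_{c\in\C}U_c$ such that $U\times f$ factors through $\sum_cU_c\times Yc$. In that case $f_U$ factors through $\sum_cU_c\times Yc+\neg U\times Yc_0$. This presheaf is locally isomorphic to representables, so it is Cauchy by Lemma~\ref{retract}.

By Lemma~\ref{nuclear}, $f$ has a witness $z\colon1\to M*P^*$. Pulling back the epimorphism $\sum_cM(c)\times P^*(c)\to M*P^*$ along $z$ gives an epimorphism $E\to1$. A section $U\to E$ determines a partition of $U$ together with maps $U_c\to M(c)\times P^*(c)$, and these show that $U$ is good for $f$. So the clopens that are good for $f$ cover $1$. If $1$ is projective then $U=1$ is good for every $f$, and Lemma~\ref{cofinal}(1) gives the second claim.

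Now let $\alpha>|\Sub(1)|$. By Lemma~\ref{cofinal}(2), the clopens that are good for {\em all} $f$ still cover $1$. Let $U$ be one of them. Any map from an $\alpha$-presentable presheaf to $M_U$ factors through some $f_U$, and hence through a Cauchy weight. So $M_U$ is an $\alpha$-filtered colimit of Cauchy weights. Finally $M\cong M_U$ over $U$. Lemma~\ref{retract}, applied to $\sum U\to1$, shows that $M$ is an absolute colimit of the $M_U$.
\end{proof}

\subsection{A category of labelled embeddings}

We now fix an epimorphism $e\colon E\to1$ and write $O=O(E)$. We construct a Cauchy complete, conically accessible $\E$-category $\A$ which is not accessible unless $O=1$.

A {\em linear order} in $\E$ is an object with an irreflexive transitive relation satisfying $x<y\vee x=y\vee y<x$. Its equality and its order are then decidable. A {\em top} is a greatest element, and $X$ is {\em endless} if $\forall x\,\exists y\ (x<y)$.

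\begin{Def}
A linear order $X$ is {\em admissible} if there is a clopen $U_X\leq O$ such that $X$ is endless over $U_X$ and has a top over $\neg U_X$.
\end{Def}

For admissible $X$ and $X'$, let $\Emb(X,X')\subseteq X'^{X}$ be the object of strictly increasing maps, which we call embeddings. An embedding $f$ is {\em short} if $X'$ has a top which is not in the image of $f$. This property is decidable. It never holds over $U_{X'}$, it always holds over $\neg U_{X'}\wedge U_X$, and over the rest of $1$ it says that $f(\top)\neq\top$.

\begin{Def}
The objects of $\A$ are the admissible linear orders, and
\[ \A(X,X')=\{f\in\Emb(X,X')\text{ not short}\}\ +\ \{f\in\Emb(X,X')\text{ short}\}\times E. \]
Thus a morphism is an embedding, equipped with a {\em label} in $E$ if it is short. Embeddings are composed as usual. If $gf$ is short, its label is that of $g$ when $g$ is short, and that of $f$ otherwise.
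\end{Def}

This makes sense: if $gf$ is short and $g$ is not, then $g$ sends a top to a top, and so $f$ is short. By the same reasoning, a short composite of three morphisms carries the label of its last short factor, however it is bracketed. Identities are not short. So $\A$ is an $\E$-category.

\begin{es}
Let $\E=\bo{Set}^G$ for a non-trivial finite group $G$, and let $E=G$. Then $O=0$, and the objects of $\A$ are ordinary linear orders with a top. The hom-object $\A(X,X')$ has one fixed point for each embedding that preserves the top, and one free orbit for each embedding that does not.
\end{es}

Choose an infinite $\kappa\geq\lambda$ such that $\E$ has a site with at most $\kappa$ morphisms, and put $\alpha=(2^\kappa)^+$. The $\alpha$-presentable sheaves are those with at most $2^\kappa$ sections. They are closed under subobjects, finite products and countable unions, and every sheaf is the $\alpha$-directed union of its $\alpha$-presentable subobjects. Moreover $|\Sub(1)|<\alpha$.

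\begin{lema}\label{colimits}
The $\E$-category $\A$ has conical $\alpha$-filtered colimits, formed as in $\E$ on the underlying orders. An admissible order whose underlying object is $\alpha$-presentable is conically $\alpha$-presentable in $\A$.
\end{lema}
\begin{proof}
It suffices to consider diagrams $(X_k,f_{kl})$ in $\A_0$ indexed by $\alpha$-directed posets. Let $T_{kl}$ be the clopen over which $X_k$ has a top and $f_{kl}$ sends it to a top of $X_l$. Then $T_{km}=T_{kl}\wedge T_{lm}$ for $k\leq l\leq m$.

A monotone or antitone map from an $\alpha$-directed poset to $\Sub(1)$ is eventually constant. So $T_{kl}$ has an eventual value $T_k$ as $l$ grows, and $T_k=T_{kl}\wedge T_l$. In turn, $T_k$ has an eventual value $T$. After passing to a final subposet, we have:
\begin{enumerate}
\item[(i)] over $T$, every $X_k$ has a top and every $f_{kl}$ preserves it;
\item[(ii)] for each $k$ there is $l\geq k$ such that $\neg T$ is the join of $U_{X_k}$, $U_{X_l}$, and the clopen over which $f_{kl}$ is short.
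\end{enumerate}

Let $X$ be the colimit of the underlying orders. It is a linear order, and it has a top over $T$ by (i). Over $\neg T$, each of the three cases in (ii) gives an element of $X_l$ above any given element of the image of $X_k$. So $X$ is endless over $\neg T$. The label of $f_{kl}$ is a section of $E$ over the clopen where $f_{kl}$ is short, so (ii) also gives $\neg T\leq O$. Therefore $X$ is admissible, with $U_X=\neg T$. The maps $X_k\to X$ are nowhere short, so they form a cocone in $\A$.

{\em Universal property.} Let $X'\in\A$. An embedding $g\colon X\to X'$ is the same as a compatible family of embeddings $g_k\colon X_k\to X'$. Over $T$, each $g_k$ is short exactly when $g$ is. Over $\neg T$, the map $g$ and all the $g_k$ are short exactly when $X'$ has a top. Precomposing a short morphism with anything leaves its label unchanged. Since the index poset is connected, a compatible family of labels is therefore a single label. Thus $\A(X,X')\cong\lim_k\A(X_k,X')$.

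{\em Presentability.} Suppose that the underlying object of $X'$ is $\alpha$-presentable. Then so is its order relation. Now $\Emb(X',-)$ is a finite limit of exponentials by these two objects, so $\colim_k\Emb(X',X_k)\cong\Emb(X',X)$.

Over $T$, postcomposition with $f_{kl}$ and with $X_k\to X$ preserves shortness, non-shortness and labels. Hence $\colim_k\A(X',X_k)\cong\A(X',X)$ over $T$.

Over $\neg T$ we have $\A(X',X)=\Emb(X',X)$, so we must see that the labels disappear in the colimit. The maps $\A(X',X_k)\to\Emb(X',X_k)$ are epimorphisms because $e$ is. Take $l$ as in (ii). Two morphisms into $X_k$ with the same underlying embedding become equal in $X_l$. Indeed, over $U_{X_k}$ they have no labels, over $U_{X_l}$ their labels are dropped, and where $f_{kl}$ is short their labels are replaced by that of $f_{kl}$. This gives the isomorphism over $\neg T$.
\end{proof}

\begin{prop}\label{conical}
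The $\E$-category $\A$ is conically $\alpha$-accessible.
\end{prop}
\begin{proof}
Let $X\in\A$, and let $X_0\subseteq X$ be an $\alpha$-presentable subobject. Enlarge it so that it contains the top over $\neg U_X$. For an $\alpha$-presentable $X_1$ with $X_0\subseteq X_1\subseteq X$, consider
\[ \{x\in U_X\times X_0\mid\exists y\in X_1\ (x<y)\}. \]
As $X_1$ varies, these subobjects form an $\alpha$-directed family. Its union is the $\alpha$-presentable object $U_X\times X_0$, so one member is all of $U_X\times X_0$.

Repeat this step countably many times and take the union. The result is an $\alpha$-presentable suborder which contains $X_0$, is endless over $U_X$, and contains the top of $X$ over $\neg U_X$. Suborders with the last two properties are admissible, and the inclusions between them are nowhere short. The $\alpha$-presentable ones thus form an $\alpha$-directed diagram in $\A_0$. By Lemma~\ref{colimits} its objects are conically $\alpha$-presentable and its colimit is $X$. Up to isomorphism there is only a set of such objects.
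\end{proof}

\begin{prop}\label{cauchy}
The $\E$-category $\A$ is Cauchy complete.
\end{prop}
\begin{proof}
Let $W\colon\D^{op}\to\E$ be a Cauchy weight and let $H\colon\D\to\A$. It suffices to show that the presheaf $N$ on $\A$ given by $N(X)=W*\A(X,H-)$ is representable. A representing object is then the colimit $W*H$.

The identity of $W$ is nuclear, and $\sum_dW(d)\times W^*(d)\to W*W^*$ is an epimorphism. So there is a covering family $(G_i\to1)$ such that $W$ is a retract of a representable over each $G_i$. Consequently $N$ is a retract of some $\A(-,X_i)$ over $G_i$. An idempotent embedding is an identity, and an identity carries no label. So the retractions are isomorphisms $N\cong\A(-,X_i)$ over $G_i$.

Isomorphisms in $\A$ are never short, so they are just isomorphisms of orders. By the Yoneda lemma we obtain isomorphisms of orders $X_i\cong X_j$ over $G_i\times G_j$, and these satisfy the cocycle condition. By descent in $\E$ they glue to a linear order $X$ with $X\cong X_i$ over $G_i$.

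The truth values of ``$X$ has a top'' and ``$X$ is endless'' are complementary, and the second is contained in $O$, because both facts hold over each $G_i$. Thus $X\in\A$. The isomorphisms $N\cong\A(-,X)$ over the $G_i$ agree on overlaps, so they glue to a global one.
\end{proof}

\begin{prop}\label{notacc}
If $\A$ is accessible, then $O=1$.
\end{prop}
\begin{proof}
Let $\bullet\in\A$ be the one-point order. By Remark~\ref{rank} there is $\gamma$ such that $\A$ has $\gamma$-flat colimits and $\A(\bullet,-)$ preserves them.

The epimorphism $e$ is the coequalizer of its kernel pair, so $\C_\gamma(e)$ is defined. Let $H\colon\C_\gamma(e)\to\A$ send $i$ to the constant order $\{0,\dots,i\}$. For $i<j$, let it send $a\in E$ to the inclusion $Hi\to Hj$, which is short, with label $a$. This is an $\E$-functor, because on both sides a composite keeps the last label.

By Proposition~\ref{Delta} the colimit $X=\Delta*H$ exists and is preserved by $\A(\bullet,-)$. Its cocone consists of morphisms $c_i\colon Hi\to X$, and the maps $\A(\bullet,c_i)$ are jointly epimorphic. The underlying embedding of $c_i$ is the restriction of that of $c_{i+1}$. This holds over $E$ by naturality, and hence globally.

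Over $\neg U_X$ the top of $X$ is an element of $\A(\bullet,X)$. So it is locally of the form $c_i(x)$ with $x\leq i$. But $c_i(x)=c_{i+1}(x)<c_{i+1}(i+1)$, which is impossible for a top. Hence $\neg U_X=0$, and $1=U_X\leq O$.
\end{proof}

\subsection{The characterization theorem}

\begin{teo}\label{main}
Let $\E$ be a Grothendieck topos; the following are equivalent:
\begin{enumerate}
\item $\E$ splits on clopens;
\item $\E$ satisfies $(G_\alpha)$ for every $\alpha>|\Sub(1)|$;
\item an $\E$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$ is Proposition~\ref{topos+}, and $(2)\Rightarrow(3)$ is Proposition~\ref{G}. For $(3)\Rightarrow(1)$, let $E\to1$ be an epimorphism. The associated $\A$ is accessible by (3) and Propositions~\ref{conical} and~\ref{cauchy}. So $O(E)=1$ by Proposition~\ref{notacc}.
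\end{proof}

When these conditions fail, $\A$ is a Cauchy complete, conically accessible $\E$-category which is not the category of models of any $\E$-sketch.

\begin{cor}
Suppose that $1$ is connected or finitely presentable in $\E$. Then $(*)$ holds if and only if $1$ is projective. If $1$ is connected and $(*)$ holds, then every conically accessible $\E$-category is accessible.
\end{cor}
\begin{proof}
In either case a cover of $1$ by clopens has a finite subcover, which can be made disjoint. Sections over a disjoint cover glue. So splitting on clopens means that every epimorphism onto $1$ splits, that is, that $1$ is projective. If $1$ is connected and projective, then $\E(1,-)$ preserves coproducts and epimorphisms, and the last claim is proved in \cite[Section~3]{LT22}.
\end{proof}

\begin{ese}$ $
\begin{itemize}
\item For presheaves on a connected category, $(*)$ holds if and only if $1$ is a retract of a representable. It fails for $G$-sets whenever $G$ is non-trivial, and for directed graphs, globular sets and semi-simplicial sets.
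\item For sheaves on a $T_1$ space $S$, $(*)$ holds if and only if the clopen sets form a basis. Sufficiency is clear. For necessity, take $x\in U$ with $U$ open, and let $E=U+(S\setminus\{x\})$. A section of $E$ over a clopen neighbourhood of $x$ cuts out a clopen neighbourhood of $x$ contained in $U$. So $(*)$ holds for $S=\mathbb Q$ and fails for $S=\mathbb R$.
\end{itemize}
\end{ese}

\section{When protofiltered equals filtered plus absolute}\label{projective}

In this section and the next, $\V$ has finite direct sums, the unit $I$ is finitely presentable, and $\V_0$ has a strong generator $\G$ of dualizable objects. Dualizable objects are then finitely presentable, and we can take $\lambda=\aleph_0$.

Let $f\colon P\to M$ be nuclear, with witness $z$. Cover each $M(c)$ and each $P^*(c)$ by a sum of objects of $\G$. This gives a strong epimorphism
\[ \pi\colon\bigoplus_rG_r\otimes G'_r\longrightarrow M*P^*, \]
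induced by maps $G_r\to M(c_r)$ and $G'_r\to P^*(c_r)$.

\begin{lema}\label{lift}
Let $e\colon E\to I$ have finitely presentable domain. If $ze$ lifts through $\pi$, then $e\otimes f\colon E\otimes P\to M$ factors through a Cauchy weight.
\end{lema}
\begin{proof}
The lift lands in a finite subsum. So $e\otimes f$ is a composite
\[ E\otimes P\to\bigoplus G_r\otimes G'_r\otimes P\to\bigoplus G_r\otimes Yc_r\to M \]
in which the sums are finite. Finite direct sums and copowers by dualizable objects are absolute, so the third term is Cauchy.
\end{proof}

\begin{teo}\label{dg}
Suppose in addition that the objects of $\G$ are regular projective. Then $\V$ satisfies $(G_\alpha)$ for every $\alpha$. In particular, a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{teo}
\begin{proof}
The category $\V_0$ is a finitary quasivariety \cite{LT20}. Hence it is regular, and its strong epimorphisms are regular. Since $I$ is finitely presentable, there is a regular epimorphism $W\to I$ with $W$ a finite sum of objects of $\G$. This map factors through $\ev\colon W^*\otimes W\to I$, so $W$ has full support. The object $W^*\otimes W$ is regular projective, because $\V_0(W^*\otimes W,-)\cong\V_0(W,W\otimes-)$.

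Let $M$ be $\alpha$-flat, and let $f\colon P\to M$ have $\alpha$-presentable domain. By Lemmas~\ref{nuclear} and~\ref{lift}, the map $\ev\otimes f$ factors through a Cauchy weight $Q$. Its transpose $W\otimes f$ therefore factors through the Cauchy weight $W\otimes Q$.

Every map from an $\alpha$-presentable presheaf to $W\otimes M$ factors through some $W\otimes f$. So $W\otimes M$ is an $\alpha$-filtered colimit of Cauchy weights, by Lemma~\ref{cofinal}. By Corollary~\ref{support}, $M$ is an absolute colimit of $W\otimes M$. The last claim follows from Proposition~\ref{G}.
\end{proof}

The bases of \cite[Section~6]{LT22} satisfy these hypotheses, with the generator called $L\G$ there. Their $\alpha$-protofiltered colimits are $\alpha$-flat, and so are generated by $\alpha$-filtered and absolute colimits. For $\bo{DGAb}$ one can take $W$ to be a disc $\mathbb Z\xrightarrow{1}\mathbb Z$.

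The comparison of the two notions does not preserve the index of accessibility. The following example uses the easy half of the description of filtered colimits of perfect complexes in \cite{CH15}.

\begin{es}\label{index}
Let $\V=\bo{DGAb}$ and $R=\mathbb Z/4$. The $\aleph_0$-flat weights on $R$ are the complexes of flat $R$-modules, so these form an $\aleph_0$-accessible $\V$-category. We show that it is not conically $\aleph_0$-accessible.

Let $N$ be conically finitely presentable in it. There is a disc complex $D^j(F)$ such that chain maps $N\to D^j(F)$ correspond to module maps $N_j\to F$. Writing $N_j$ as a filtered colimit of finite free modules shows that $N_j$ is finitely generated projective. The canonical map $N\to\prod_jD^j(N_j)=\bigoplus_jD^j(N_j)$ factors through a finite subsum, so $N$ is bounded.

Thus, if $M$ is a filtered colimit of such complexes, then $M\otimes_R-$ preserves quasi-isomorphisms. If $M$ is also acyclic, applying this to a free resolution of $\mathbb Z/2$ shows that $M\otimes_R\mathbb Z/2$ is acyclic. The acyclic complex $\cdots\xrightarrow{2}R\xrightarrow{2}R\xrightarrow{2}\cdots$ does not have this property.
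\end{es}

\section{When flat equals filtered plus absolute over an abelian base}\label{abelian}

\subsection{Setting}

Now let $\V_0$ be a non-zero Grothendieck abelian category, generated by dualizable objects and with finitely presentable unit. We no longer assume that there are any projectives. Each $\P\C$ is then a Grothendieck category, generated by the finitely presentable Cauchy weights $G\otimes Yc$.

\begin{lema}\label{exact}
The following hold in $\P\C$.
\begin{enumerate}
\item For each epimorphism $N\to N'$ with $N'$ finitely generated, there is a Cauchy weight $Q$ and a map $Q\to N$ such that $Q\to N'$ is an epimorphism.
\item The kernel of an epimorphism between Cauchy weights is Cauchy. Short exact sequences of dualizable objects of $\V$ remain exact under duality, and under $-\otimes P$ for any presheaf $P$.
\item Let $K$ be a bounded complex of Cauchy weights which is zero in degrees below $m$, and let $K'\to K$ be a quasi-isomorphism. Then there is a quasi-isomorphism $L\to K'$, where $L$ is a bounded above complex of Cauchy weights. Moreover the cokernel of $L^{m-1}\to L^m$ is Cauchy.
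\end{enumerate}
\end{lema}
\begin{proof}
(1) Cover $N$ by generators and take a large enough finite subsum.

(2) Let $g\colon Q'\to Q$ be an epimorphism of Cauchy weights, with kernel $i\colon Q''\to Q'$. As $[Q,-]$ is cocontinuous, there are an epimorphism $e\colon E\to I$ and a map $s\colon E\to[Q,Q']$ with $gs=e\cdot\id$. Then $e\cdot\id-sg$ factors through $i$. This gives $r\colon E\to[Q',Q'']$ such that
\[ gs=e\cdot\id,\qquad ri=e\cdot\id,\qquad ir+sg=e\cdot\id. \]
By Lemma~\ref{retract}, $Q''$ is Cauchy. These equations are preserved by covariant and contravariant $\V$-functors. Together with $gi=0$ they imply exactness, because $E\otimes N\to N$ is always an epimorphism and $N\to[E,N]$ is always a monomorphism.

(3) We use the standard descending induction; compare \cite[1.9.5]{TT90}. Start above the top degree of $K$, and suppose that $L^{\geq j}\to K'$ has been constructed with cone exact in degrees $\geq j$. This cone is quasi-isomorphic to that of $L^{\geq j}\to K$, whose cycles in degree $j-1$ are Cauchy by (2). So its cohomology in degree $j-1$ is finitely generated. By (1) we can cover this cohomology by a Cauchy weight $L^{j-1}$ mapping to the cycles of the first cone, and continue.

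Finally, the cone of $L\to K$ is acyclic and bounded above, so all its cycles are Cauchy by (2). Its cycles in degree $m$ are isomorphic to the stated cokernel.
\end{proof}

Let $D^b(\D)$ be the homotopy category of bounded complexes of dualizable objects, modulo the acyclic ones. By (2), tensor product and duality descend to $D^b(\D)$, and each presheaf $P$ gives a triangulated functor $-\otimes P\colon D^b(\D)\to D(\P\C)$. By (3) and truncation, $D^b(\D)\to D(\V_0)$ is fully faithful.

\begin{Def}
A {\em cover} is an epimorphism $e\colon E\to I$ with $E$ dualizable. Write $X$ for its kernel, which is dualizable, and $\xi\colon I\to X[1]$ for its class in $D^b(\D)$. The cover is {\em nilpotent on} a dualizable object $W$ if $W\otimes\xi^{\otimes n}$ is zero in $\Ext^n(W,W\otimes X^{\otimes n})$ for some $n\geq1$.
\end{Def}

Up to isomorphism there is only a set of covers.

\subsection{Sufficiency}

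\begin{lema}\label{factor}
Let $e$ be a cover with $W\otimes\xi^{\otimes n}=0$. For $1\leq j\leq n$, let $f_j\colon P_{j-1}\to P_j$ be maps of presheaves such that $e\otimes f_j$ factors through a Cauchy weight $Q_j$. Then $W^*\otimes f_n\cdots f_1$ factors through a Cauchy weight.
\end{lema}
\begin{proof}
Consider the dual sequence $0\to I\xrightarrow{\iota}E^*\xrightarrow{p}X^*\to0$. Let $A$ be the complex with $A^j=(X^*)^{\otimes j}\otimes E^*$ for $0\leq j<n$, and differential $(1\otimes\iota)(1\otimes p)$. The exact sequence
\[ 0\to I\to A^0\to\dots\to A^{n-1}\to(X^*)^{\otimes n}\to0 \]
represents the dual of $\xi^{\otimes n}$, up to sign. Therefore $W^*\to W^*\otimes A$ has a retraction in $D^b(\D)$. It follows that $W^*\otimes P_n\to W^*\otimes A\otimes P_n$ has a retraction in $D(\P\C)$.

Transposing the given factorizations yields maps $a_j\colon P_{j-1}\to E^*\otimes Q_j$ and $b_j\colon Q_j\to P_j$ with $(1\otimes b_j)a_j=\iota\otimes f_j$. In particular $(p\otimes b_j)a_j=0$. So we obtain a complex $K$ of Cauchy weights by putting
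\[ K^j=A^j\otimes Q_{j+1}\quad(0\leq j<n),\qquad d=(1\otimes a_{j+2})(1\otimes p\otimes b_{j+1}), \]
and $a_1$ is a chain map $P_0\to K$. The maps $1\otimes f_n\cdots f_{j+2}\,b_{j+1}\colon K^j\to A^j\otimes P_n$ form a chain map $K\to A\otimes P_n$. Its composite with $a_1$ is $\iota\otimes f_n\cdots f_1$.

Using the retraction, we see that $W^*\otimes f_n\cdots f_1$ factors in $D(\P\C)$ through $W^*\otimes K$. By Lemma~\ref{exact}(3), the morphism $W^*\otimes K\to W^*\otimes P_n$ is represented by a quasi-isomorphism $L\to W^*\otimes K$ and a chain map $L\to W^*\otimes P_n$, where $B=\operatorname{coker}(L^{-1}\to L^0)$ is Cauchy. This chain map factors through $B$ in degree $0$. Taking $H^0$ gives the factorization
\[ W^*\otimes P_0\to H^0(W^*\otimes K)\cong H^0(L)\subseteq B\to W^*\otimes P_n.\qedhere \]
\end{proof}

\begin{prop}\label{abelian+}
Suppose that each cover is nilpotent on some dualizable object of full support. Then $\V$ satisfies $(G_\alpha)$ whenever $\alpha$ exceeds the number of covers.
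\end{prop}
\begin{proof}
Let $M$ be $\alpha$-flat, and let $f\colon P\to M$ have $\alpha$-presentable domain and witness $z$. Pull back the epimorphism $\pi$ of Section~\ref{projective} along $z$, and apply Lemma~\ref{exact}(1). We get a cover $e$ such that $ze$ lifts through $\pi$. By Lemma~\ref{lift}, $e\otimes f$ factors through a Cauchy weight. By Lemma~\ref{cofinal}(2), a single cover $e$ has this property for all $f$. Choose $W$ of full support and $n$ with $W\otimes\xi^{\otimes n}=0$.

Given $f\colon P_0\to M$, factor $e\otimes f$ through a Cauchy weight $Q_1$. The presheaves $P_0$, $Q_1$ and $E\otimes P_0$ are $\alpha$-presentable. Hence $f$ factors as $P_0\xrightarrow{f_1}P_1\to M$, with $P_1$ being $\alpha$-presentable and $e\otimes f_1$ factoring through $Q_1$. Do this $n$ times. Lemma~\ref{factor} then shows that $W^*\otimes f$ factors through a Cauchy weight.

As in Theorem~\ref{dg}, it follows that $W^*\otimes M$ is an $\alpha$-filtered colimit of Cauchy weights, and that $M$ is an absolute colimit of it.
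\end{proof}

\subsection{Necessity}

For every small $\V$-category there is a cardinal $\gamma$ such that all $\gamma$-flat weights on it are Cauchy \cite[Corollary~3.2]{Ten22}. So we may fix $\alpha$ large enough that every $\alpha$-flat object of $\V$ is dualizable. If $N$ is an $\alpha$-flat weight and $H$ takes dualizable values, then $N*H$ is $\alpha$-flat, and hence dualizable.

Let $e$ be a cover. The image of $e\otimes1-1\otimes e$ is $X$, so $\C=\C_\alpha(e)$ is defined. We use the following $\V$-functors $\C\to\V$:
\begin{itemize}
\item $S_i$ has value $I$ at $i$, and $0$ elsewhere;
\item $I_i$ has value $I$ at each $j\geq i$, and $0$ elsewhere, with $E$ acting through $e$;
\item $E_i$ has value $E$ at each $j\geq i$, and $0$ elsewhere, with action $c\cdot a=c\,e(a)$.
\end{itemize}
We put $I_\alpha=E_\alpha=0$. Then $I_i/I_{i+1}=S_i$ and $E_i/E_{i+1}=E\otimes S_i$, and there are exact sequences
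\begin{equation}\label{seq}
0\to\bigoplus_{j\geq i}X\otimes S_j\to E_i\xrightarrow{e}I_i\to0,\qquad 0\to E_{i+1}\to\C(i,-)\to S_i\to0.
\end{equation}
For an $\alpha$-flat weight $N$, the functor $N*-$ is exact. Write $\gr_jN=N*S_j$. The object $\bigoplus_j\gr_jN=N*\bigoplus_jS_j$ is dualizable, hence finitely presentable. So only finitely many $\gr_jN$ are non-zero.

\begin{lema}\label{levels}
Let $Q$ be a Cauchy weight on $\C$, and let $\varepsilon_i\colon Q*E_i\to Q*I_i$ be induced by $e$. Then $\xi^{\otimes n}\otimes\varepsilon_i=0$, where $n$ is the number of $j\geq i$ with $\gr_jQ\neq0$.
\end{lema}
\begin{proof}
At a limit ordinal $l\leq\alpha$ we have $E_l=\lim_{j<l}E_j$ and $I_l=\lim_{j<l}I_j$, and $Q*-$ is continuous. So, by transfinite induction, if $\gr_jQ=0$ for $i\leq j<l$ then $Q*E_l\cong Q*E_i$ and $Q*I_l\cong Q*I_i$. This settles the case $n=0$. It also lets us assume that $\gr_iQ\neq0$ in an induction on $n$.

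Let $E'=E_i/(X\otimes S_i)$. The map $E_i\to I_i$ factors through $E'$, and there is an exact sequence
\[ 0\to Q*E_{i+1}\to Q*E'\to\gr_iQ\to0. \]
Let $q\colon Q*E_i\to Q*E'$ be the projection. Its composite with $Q*E'\to\gr_iQ$ factors through $e\otimes\gr_iQ$. This composite is killed by $\xi\otimes-$, because $\xi\otimes e=\xi e=0$. Hence $\xi\otimes q$ lifts to $X[1]\otimes(Q*E_{i+1})$. It follows that $\xi\otimes\varepsilon_i$ factors through $X[1]\otimes\varepsilon_{i+1}$, which is killed by $\xi^{\otimes(n-1)}\otimes-$ by induction.
\end{proof}

\begin{prop}\label{abelian-}
Suppose that $e$ is not nilpotent on any non-zero dualizable object. Then $\Q\C$ is Cauchy complete and conically $\alpha$-accessible, but is not $\alpha$-accessible.
\end{prop}
\begin{proof}
Let $N=\colim Q_k$ be an $\alpha$-filtered colimit of Cauchy weights. We claim that $N$ is Cauchy. It is $\alpha$-flat, so there is $i_0<\alpha$ with $\gr_jN=0$ for all $j\geq i_0$.

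Let $i\geq i_0$ and $W=N*I_i$. By \eqref{seq}, the map $N*E_i\to W$ is invertible. Since $W$ is dualizable, it is finitely presentable, so its identity factors through $Q_k*E_i\to Q_k*I_i$ for some $k$. By Lemma~\ref{levels}, $e$ is nilpotent on $W$. Thus $W=0$.

The second sequence in \eqref{seq} now gives $N(i)=0$ for all $i\geq i_0$. So $N$ is the left Kan extension of its restriction to the objects below $i_0$. That restriction has dualizable values, and is therefore an $\alpha$-small weight. Hence $N$ is $\alpha$-presentable as well as $\alpha$-flat, which proves the claim.

We have shown that the essentially small, Cauchy complete $\V$-category $\Q\C$ is closed in $\P\C$ under $\alpha$-filtered colimits. All its objects are conically $\alpha$-presentable, so it is conically $\alpha$-accessible.

We have also shown that each Cauchy weight $Q$ vanishes at all large $i$. As the maps $\C(i,j)\otimes\Delta(j)\to\Delta(i)$ are epimorphisms for $i<j$, this gives $[\Delta,Q]=0$. Thus the $\alpha$-flat colimit $\Delta*Y$, computed in $\Q\C$, is $0$. If $\Q\C(Q,-)$ preserves this colimit, then
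\[ 0=\Delta*[Q,Y-]\cong[Q,\Delta]\cong(Q*I_0)^*. \]
Then $Q*I_i=0$ for all $i$, so every $\gr_iQ$ vanishes, and $Q=0$ by \eqref{seq}. If $\Q\C$ were $\alpha$-accessible, its only $\alpha$-presentable object would therefore be $0$. But $0$ does not generate the non-zero representables.
\end{proof}

\subsection{The characterization theorem}

The next result applies in particular to $\V=\mathrm{Ind}\,\T$, where $\T$ is a symmetric tensor category over a field $k$, meaning a rigid abelian one with $\End(I)=k$. There the unit is simple, so every non-zero object of $\T$ has full support.

\begin{teo}\label{tensor}
Suppose that every non-zero dualizable object of $\V$ has full support. Let $\alpha$ exceed the number of covers, and be large enough that $\alpha$-flat objects are dualizable. The following are equivalent:
\begin{enumerate}
\item every cover is nilpotent on some non-zero dualizable object;
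\item $\V$ satisfies $(G_\alpha)$;
\item every Cauchy complete, conically $\alpha$-accessible $\V$-category is $\alpha$-accessible.
\end{enumerate}
When they hold, a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{teo}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ are Propositions~\ref{abelian+}, \ref{G} and~\ref{abelian-}. Condition (1) does not involve $\alpha$, so the last claim follows from Proposition~\ref{G}.
\end{proof}

To verify (1) for representations we kill cohomology with Steinberg modules, a technique that goes back to \cite{CPSK77}.

\begin{cor}
Let $G$ be an affine group scheme over a field. A category enriched in $\Rep(G)$ is accessible if and only if it is Cauchy complete and conically accessible.
\end{cor}
\begin{proof}
A cover is inflated from a closed subgroup scheme of some $S=SL_N$, so we may assume that $G\subseteq S$. We need a non-zero finite-dimensional $W$ such that $\xi^{\otimes n}$ maps to zero in $H^n(G,\End(W)\otimes X^{\otimes n})$ for some $n$.

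First we claim that any class in $H^a(S,V)$, with $a>0$, maps to zero in $H^a(S,\End(W)\otimes V)$ for some non-zero finite-dimensional $S$-module $W$. Cohomology commutes with filtered colimits, so we may take $V$ finite-dimensional. In characteristic $0$ the group $H^a(S,V)$ is zero. In characteristic $p$, let $W$ be the Steinberg module of highest weight $(p^r-1)\rho$. It is both a Weyl module and an induced module. For large $r$, the tensor identity and Kempf vanishing show that $W\otimes V$ has a good filtration. Hence $\Ext^a_S(W,W\otimes V)=0$ by \cite[II.4.13]{Jan03}. This proves the claim.

For a $G$-module $V$ there is a natural spectral sequence
\[ H^a(S,R^b\ind_G^SV)\Longrightarrow H^{a+b}(G,V). \]
The functors $R^b\ind_G^S$ vanish for $b>\dim S/G$, and they commute with tensoring by $S$-modules \cite[I.4.5, I.4.8, I.5.12]{Jan03}. If $n>\dim S/G$, then $\xi^{\otimes n}$ lies in filtration degree $a\geq1$. Apply the claim to a representative of its leading term. After tensoring with a suitable $\End(W)$, the class lies in filtration degree $a+1$. After at most $n$ such steps it is zero, and the tensor product of the modules used is the required $W$.
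\end{proof}

The conditions of Theorem~\ref{tensor} do not always hold.

\begin{es}
Let $t\in\mathbb C$ be transcendental, and let $X$ be the generating object of Deligne's semisimple category $\Rep(GL_t)$ \cite{Del07}. The dimension of a simple object is the value at $t$ of a rational polynomial. At large integers $m$ this polynomial gives dimensions of irreducible representations of $GL_m$, so its leading coefficient is positive. Hence every non-zero object has non-zero dimension.

Let $\T$ be the tensor category of objects of $\Rep(GL_t)$ equipped with an action of the abelian Lie algebra $X$, and let $\V=\mathrm{Ind}\,\T$. Consider the cover $\Sym X/\Sym^{\geq2}X\to I$, whose kernel is $X$. The Koszul resolution gives
\[ \Ext^n_{\Sym X}(I,X^{\otimes n})\cong\Hom(\Lambda^nX,X^{\otimes n}), \]
and the image of $\xi^{\otimes n}$ in this group is the antisymmetrization map. It is non-zero, because $\dim\Lambda^nX=\binom tn\neq0$. For any non-zero $W\in\T$ the unit is a retract of $W^*\otimes W$, so $W\otimes\xi^{\otimes n}\neq0$ for all $n$. Thus $(G_\alpha)$ fails over $\V$ for all large $\alpha$.
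\end{es}

\end{document}
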